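\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dof}{\bf\boldmath}
\newcommand{\pc}{p_{\text{\rm c}}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}
\newcommand{\inn}{\text{ \rm in }}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sm}{\setminus}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\gamma}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\newtheorem{question}{Open Question}

\begin{document}
\title{Plaquettes, Loops, and Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plaquette percolation in $d\ge3$ dimensions obeys a perimeter law at its
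critical point: the probability that a loop is spanned by a surface is at
least exponential in the perimeter, whatever the shape of the loop. This
is the one value of the parameter left uncovered by the theorem of
Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo and its later refinements.
The proof is a covering argument in the dual bond model. It builds on
recent results of Feng, and assembles a blocking surface from copies of a
single path. Moreover, the perimeter coefficient exists and is continuous
up to and including the critical point.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

The {\dof plaquette percolation} model describes random surfaces in
$\R^d$. For each {\dof site} $z\in\Z^d$, let $Q(z)$ be the closed unit cube
centred at $z$. These cubes and their faces form a cell complex, whose
$(d-1)$-cells are the {\dof plaquettes}. Each plaquette is pierced by
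exactly one {\dof bond} of the nearest-neighbour lattice $\Z^d$. We adopt
the conventions of Grimmett and Holroyd \cite{gh}. Under the measure
$\P_p$, bonds are {\dof occupied} independently with probability $p$, each
plaquette has the same state as its bond, and surfaces are built from
\emph{unoccupied} plaquettes. Thus surfaces are plentiful when $p$ is
small. A {\dof cluster} is a component of the graph of sites and occupied
bonds, and $\pc=\pc(d)$ is the critical probability for the existence of an
infinite cluster.

A {\dof loop} is a finite $(d-2)$-dimensional cycle $\g$ of the above
complex, with integer coefficients. Its {\dof perimeter} $|\g|$ is the
number of cells with non-zero coefficient, and $[\g]\subset\R^d$ is the
union of these cells. When $d=3$, any closed curve made of edges of
plaquettes is a loop. Let $V_\g$ be the event that $\g$ is {\dof spanned},
which is to say that it is the boundary of a finite integer combination of
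unoccupied plaquettes. The basic example is the boundary $\g_L$ of the flat
cube
\[
 \Sigma_L:=\{\tfrac12\}\times[\tfrac12,L+\tfrac12]^{d-1},
\]
which has area $L^{d-1}$ and perimeter $2(d-1)L^{d-2}$.

It is known that $\P_p(V_{\g_L})$ decays exponentially in the perimeter
when $0<p<\pc$, and exponentially in the area when $\pc<p<1$. This goes
back to Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo \cite{accfr}; see
Section~\ref{sec:rem}. Our main result decides what happens at $\pc$.

\begin{thm}\label{main}
Let $d\ge3$. There exists $C=C(d)<\infty$ such that, for every $p\le\pc$
and every loop $\g$,
\[
 e^{-C|\g|}\le\P_p(V_\g)\le(1-p^4)^{|\g|/(8d)}.
\]
\end{thm}

The upper bound is elementary, and the content of the theorem is the lower
bound at $p=\pc$. The restriction on $d$ is necessary. When $d=2$ the loop
$\g_L$ consists of two points, so its perimeter is $2$, while the
probability that these points are joined by a critical dual path tends to
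$0$.

Together with the known area law, Theorem~\ref{main} gives a dichotomy with
no exceptional point.

\begin{cor}\label{dich}
Let $d\ge3$ and $0<p<1$. As $L\to\infty$,
\[
 -\log\P_p(V_{\g_L})\asymp
 \begin{cases}
  L^{d-2}&\text{if }p\le\pc,\\
  L^{d-1}&\text{if }p>\pc.
 \end{cases}
\]
\end{cor}

Theorem~\ref{main} rests on an estimate for critical bond percolation.
Distances and diameters are measured in the $\ell^\infty$-norm throughout.
Let $B_r:=[-r,r]^d\cap\Z^d$ and $\partial B_r:=B_r\sm B_{r-1}$. Let $N_r$
be the number of clusters that meet $B_r$ and have diameter at least $r$.
On the event $\{N_r=0\}$, the box $B_r$ is enclosed by unoccupied
plaquettes lying within distance $r$ of it.

\begin{thm}\label{block}
Let $d\ge3$. There exist $c,C\in(0,\infty)$, depending only on $d$, such
that
\[
 \P_{\pc}(N_r=0)\ge\exp\bigl(-Cr^{d-2}e^{-c\sqrt{\log r}}\bigr),
 \qquad r\ge1.
\]
\end{thm}

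The exponent $d-2$ is the borderline for the perimeter law. Each dyadic
scale $r$ will contribute the bound of Theorem~\ref{block} once for every
$r^{d-2}$ cells of the loop, and the factor $e^{-c\sqrt{\log r}}$ makes the
sum over scales converge. The estimate also controls the number of large
critical clusters.

\begin{cor}\label{count}
With the same constants, $\E_{\pc}N_r\le Cr^{d-2}e^{-c\sqrt{\log r}}$.
\end{cor}

Section~\ref{sec:rem} describes earlier work and the sources of the method.
The above results are proved in Section~\ref{sec:pfs}. In
Section~\ref{sec:coef} we show that $-|\g_L|^{-1}\log\P_p(V_{\g_L})$
converges uniformly on $[0,\pc]$, and that its limit is continuous on this
closed interval.

\section{Remarks}\label{sec:rem}

\subsection{Duality}
A {\dof cycle} will from now on mean a closed path of bonds. The only
obstruction to spanning a loop is an occupied cycle that links it
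(Lemma~\ref{link}). Theorem~\ref{main} therefore says that critical
percolation can be prevented from winding around a set of codimension two
at a bounded cost per unit volume of that set. For $p<\pc$ this is
straightforward, since long cycles are exponentially rare. At $\pc$ there
is no such decay, and cycles of all sizes must be dealt with.

\subsection{Area and perimeter laws}
The event $V_\g$ is the percolation counterpart of the Wilson loop of
lattice gauge theory, where the area law signals confinement. The two laws
were established for $d=3$ in \cite{accfr}, on either side of a possible
intermediate interval. The interval was reduced to the single point $\pc$
by the theorems of Menshikov \cite{men}, Aizenman and Barsky \cite{ab}, and
Grimmett and Marstrand \cite{gm}. Duncan and Schweinhart \cite{ds} extended
the result to all $d\ge3$. The lower bounds on $\P_p(V_\g)$ in these works
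rely on subcritical decay, and give no information at $\pc$. Concerning the
critical point itself, Zhang \cite{zhang} proved that the maximal flow
through a box is of smaller order than its cross-section. We know of no
earlier statement of the perimeter law at $\pc$.

\subsection{Spheres, discs, and entanglement}
One may ask that the spanning surface have a prescribed topology. For small
$p$, Grimmett and Holroyd \cite{gh} showed that the origin is enclosed by
an embedded sphere of plaquettes. At $\pc$, the answer for discs depends on
the dimension. Let $X$ be the union of all $(d-2)$-cells and all unoccupied
plaquettes. This space is $(d-3)$-connected. If $d\ge4$, the Hurewicz
theorem implies that the sphere $\g_L$ is spanned if and only if it is
contractible in $X$. Hence Corollary~\ref{dich} holds also for the event
that $\g_L$ bounds a continuous image of a disc. If $d=3$, discs are
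obstructed by entanglement, and Duncan, Schweinhart, and Sivakoff
\cite{dss} have proved an area law for contractibility on an interval that
contains $\pc$ in its interior. Thus, in three dimensions and at $\pc$,
surfaces obey the perimeter law while discs obey the area law.

The present paper does not settle the open problems about the entanglement
transition itself, such as the equality of the two entanglement critical
points, nor the two questions on admissible paths in \cite{gh}.

\subsection{Critical percolation, and the method}
Let $\rho(r):=\P_{\pc}(0\lra\partial B_r)$, where $\lra$ denotes connection
by an occupied path. That $\rho(r)\to0$ in all dimensions $d\ge3$ was
proved only in 2026, by way of a reduction due to Kozma and Nitzan
\cite{knit}; see \cite{wy} for a short proof and for the history. Feng
\cite{feng} then showed that $\rho$ decays polynomially.

The Harris--FKG inequality, applied to the sites of a few hyperplanes,
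gives a lower bound for $\P_{\pc}(N_r=0)$ of the form
$\exp\{-Cr^{d-1}\rho(cr)\}$. This implies Theorem~\ref{block} when
$d\ge11$, since $\rho(r)\asymp r^{-2}$ in that case \cite{fvdh,knach}. It
cannot be expected to suffice in general, because simulations indicate that
$\rho$ decays more slowly than $1/r$ when $d=3,4$. In three dimensions, a
much finer theory of critical percolation has begun to appear in very
recent preprints (see \cite{qm}, for example), and we make no claim of
priority for Theorem~\ref{block} in that dimension. For $4\le d\le10$ we
know of no earlier bound of this strength. The proof below treats all
$d\ge3$ together.

Here is the idea. A comparison inequality from \cite{feng} yields one
\emph{deterministic} path of diameter about $r$ that can be disconnected
from a distant wall with polynomially small probability. About $r^{d-2}$
copies of this path fill a hypersurface, which already gives
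Theorem~\ref{block} up to a subpolynomial factor. To get below the
borderline, we use only $(r/s)^{d-2}$ copies, at spacing $s$. A cluster
that avoids these copies can enter their $s$-neighbourhood at few points,
and these few points are cheap to block.

The comparison with deterministic paths is Feng's idea. Counting entrance
points is a familiar device from \cite{bgn,gm}. Lemma~\ref{cube} is
essentially \cite[Lemma~1.1]{knach}, and Lemma~\ref{coarse} is a lattice
form of the deformation theorem of Federer and Fleming \cite{ff}. Proofs of
these two lemmas are included for completeness.

\section{Proofs}\label{sec:pfs}

Fix $d\ge3$, and write $\P=\P_{\pc}$. The letters $c$ and $C$ denote
positive finite constants that depend only on $d$ and may change from line
to line. We write $A\lra A'\inn S$ if some occupied path (possibly of
length zero) with all its sites in $S$ joins $A$ to $A'$. A path is
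identified with its set of sites when it appears in such an event. Products
of intervals in which connections take place are understood as subsets of
$\Z^d$.

We use the Harris--FKG inequality \cite{grim}, and the following two
results, which are Theorems 1 and 2 of \cite{feng}.

\begin{cited}[Feng]\label{fengA}
There exists $\alpha=\alpha(d)>0$ such that
\[
 cn^{-(d-1)/2}\le\rho(n)\le Cn^{-\alpha},\qquad n\ge1.
\]
\end{cited}

\begin{cited}[Feng]\label{fengB}
Consider independent bond percolation, with law $P$, on a finite graph. Let
$o$ be a vertex, and let $A$ and $T$ be sets of vertices with $o\notin A$
and $P(o\lra A)>0$. Then
\[
 P(o\nlra T\mid o\lra A)\le\max_\xi P(\xi\nlra T)^{1/3},
\]
where the maximum is over the deterministic self-avoiding paths $\xi$ that
start at $o$ and meet $A$ at their last vertex only.
\end{cited}

In particular, all clusters are almost surely finite when $p\le\pc$.

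The first proposition supplies the path from which the blocking surface
will be built. It is important that the path extends in a direction
\emph{parallel} to the wall from which it is disconnected. Let
\[
 \La_h:=[-h,h]\times[-13h,13h]^{d-1},\qquad
 T_h:=\{x\in\La_h:x_1=h\}.
\]

\begin{prop}\label{screen}
For every sufficiently large $n$ there exist $h\in\{n,13n\}$ and a path
$\xi$ in $[-h,h]\times[-n,n]^{d-1}$, from $0$ to a site with second
coordinate $n$, such that
\[
 \P(\xi\nlra T_h\inn\La_h)\ge n^{-C}.
\]
\end{prop}

\begin{proof}
Put $R=13n$. Let $E$ be the event that the cluster of $0$ meets
$\partial B_R$ and is contained in $\{x:x_1\le0\}$. We show first that
\begin{equation}\label{extreme}
 \P(E)\ge n^{-C}.
\end{equation}
Let $R'=\lceil R^{d/\alpha}\rceil$. By Theorem~\ref{fengA},
$\rho(R')\le\frac12\rho(2R)$ for large $n$. Hence, with probability at
least $\frac12\rho(2R)$, the cluster of $0$ meets $\partial B_{2R}$ and
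lies in $B_{R'}$. In this case, let $x$ be a site of the cluster with
maximal first coordinate. Some site of the cluster is at distance at least
$R$ from $x$, so the translate of $E$ by $x$ occurs. Therefore
$|B_{R'}|\,\P(E)\ge\frac12\rho(2R)$, and \eqref{extreme} follows.

Let $A:=\{x\in\Z^d:\max_{j\ge2}|x_j|=n\}$, and for $h\ge n$ let
\[
 E_h:=\{0\lra A\inn\La_h\}\cap\{0\nlra T_h\inn\La_h\}.
\]
We use a prime to denote the image of a set or event under the exchange of
the first two coordinates. We claim that
\begin{equation}\label{cases}
 E\subseteq E_R\cup E_n'.
\end{equation}
Suppose that $E$ occurs and $E_R$ does not. The event $E$ rules out a
connection from $0$ to $T_R$, so $0\nlra A$ in $\La_R$. Let $K$ be the set
of sites joined to $0$ in $B_R$. Since $B_R\subseteq\La_R$, every $x\in K$
has $|x_j|<n$ for all $j\ge2$. It follows that
$K\subseteq\La_n'\subseteq B_R$, so $K$ is also the set of sites joined to
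$0$ in $\La_n'$. Moreover $K$ does not meet $T_n'$. On the other hand, $K$
meets $\partial B_R$, so it contains a site with $|x_1|=n$, and this site
belongs to $A'$. Thus $E_n'$ occurs, which proves \eqref{cases}.

By \eqref{extreme}, \eqref{cases}, and symmetry, $\P(E_h)\ge n^{-C}$ for
some $h\in\{n,R\}$. Apply Theorem~\ref{fengB} to the graph $\La_h$, with
$o=0$ and the sets $A\cap\La_h$ and $T_h$. We obtain a path $\xi$ in
$\La_h$ from $0$ to $A$, meeting $A$ at its last site only, for which
\[
 \P(\xi\nlra T_h\inn\La_h)\ge\P(E_h)^3.
\]
Such a path lies in $[-h,h]\times[-n,n]^{d-1}$. After a symmetry of $\La_h$
that fixes the first coordinate, its last site has second coordinate $n$.
\end{proof}

We need also a crude lower bound for connections inside a cube, valid up to
its corners.

\begin{lemma}\label{cube}
Let $J\ge1$, and let $Q$ be a translate of $B_{2^J-1}$. Then
\[
 \P(x\lra y\inn Q)\ge e^{-CJ^2},\qquad x,y\in Q.
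\]
\end{lemma}

\begin{proof}
At the critical point,
$\sum_{z\in\partial B_k}\P(0\lra z\inn B_k)\ge1/d$ for all $k\ge1$; this
bound goes back to Hammersley, and may be found in \cite{dt}. By symmetry,
some $z$ with $z_1=k$ has $\P(0\lra z\inn B_k)\ge ck^{-(d-1)}$. Let $e_1$
be the first unit vector. By reflection in the hyperplane $x_1=k$, and the
Harris--FKG inequality,
\begin{equation}\label{step}
 \P\bigl(0\lra2ke_1\inn B_k\cup(B_k+2ke_1)\bigr)\ge ck^{-2(d-1)}.
\end{equation}

We may take $Q=B_{2^J-1}$. Let $x^{(j)}$ be obtained from $x$ by rounding
each coordinate towards zero to a multiple of $2^j$, so that $x^{(0)}=x$
and $x^{(J)}=0$. One passes from $x^{(j)}$ to $x^{(j+1)}$ by at most $d$
steps of length $2^j$ parallel to the axes, through sites of norm at most
$2^J-2^j$. If $j=0$, each step is a single bond of $Q$. If $j\ge1$, apply
\eqref{step} to each step with $k=2^{j-1}$; the two boxes involved lie in
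$Q$. The Harris--FKG inequality gives $\P(x\lra0\inn Q)\ge e^{-CJ^2}$. The
same bound holds for $y$, and one more application completes the proof.
\end{proof}

We come now to the main step. Let $X_h$ be the event that the box
$[-2h,h]\times[-6h,6h]^{d-1}$ contains an occupied path joining its faces
$x_1=h$ and $x_1=-2h$.

\begin{prop}\label{wall}
Let $n$ be sufficiently large, and let $h$ be as in
Proposition~\ref{screen}. Then
\[
 1-\P(X_h)\ge\exp\bigl(-Ch^{d-2}e^{-c\sqrt{\log h}}\bigr).
\]
\end{prop}

\begin{proof}
Let $\xi$ be the path of Proposition~\ref{screen}, and let
\[
 \La:=[-h,h]\times[-6h,6h]^{d-1},\qquad T:=\{x\in\La:x_1=h\}.
\]
Set
\[
 J:=\bigl\lfloor a\sqrt{\log h}\bigr\rfloor,\qquad s:=2^{J+1}-1,
\]
where $a=a(d)>0$ is a small constant to be chosen below. For large $n$ we
have $J\ge1$ and $s\le h$. The cubes of Lemma~\ref{cube} have $s$ sites
along each side, and we call them $s$-cubes.

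\smallskip\noindent\emph{Copies of the path.}
Let $G$ be the group of lattice symmetries of the form
\[
 x\mapsto(x_1,\ \pm x_2+2nk_2,\ x_3+sk_3,\ \dots,\ x_d+sk_d),
 \qquad k_2,\dots,k_d\in\Z.
\]
Define
\[
 \Xi:=\La\cap\bigcup_{g\in G}g\xi,\qquad
 S:=\{\Xi\nlra T\inn\La\}.
\]
If $g\xi$ meets $\La$, then $g(0)$ has norm at most $6h+n\le7h$. Since
$h\le13n$, there are at most $C(h/s)^{d-2}$ such elements $g$. Each of them
satisfies $g\La_h=\La_h+g(0)\supseteq\La$ and $gT_h\supseteq T$. Thus $S$
contains the intersection, over these $g$, of the decreasing events
$\{g\xi\nlra gT_h\inn g\La_h\}$. By Proposition~\ref{screen} and the
Harris--FKG inequality,
\begin{equation}\label{shield}
 \P(S)\ge e^{-M},\qquad\text{where } M:=C(h/s)^{d-2}\log h.
\end{equation}

\smallskip\noindent\emph{A separating set.}
Let $U$ be the set of sites of $\La$ at distance less than $s$ from $\Xi$.
We claim that
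\begin{equation}\label{sep}
 \text{every path in $\La$ from $T$ to the face $x_1=-h$ meets $U$.}
\end{equation}
To see this, project onto the first two coordinates. The projection of
$\xi$ is a connected subset of $\Z^2$ containing $(0,0)$ and $(b,n)$ for
some $b$. Its images under the maps $x_2\mapsto\pm x_2+2nk$ therefore join
$(0,2nk)$ to $(b,2nk+n)$, and $(b,2nk+n)$ to $(0,2nk+2n)$, for every
$k\in\Z$. Their union is connected, lies in the strip $|x_1|\le h$, and is
unbounded in both directions. It thus contains a crossing of the rectangle
$[-h,h]\times[-6h,6h]$ in the second direction. A path as in \eqref{sep}
projects to a crossing of this rectangle in the first direction, and by
planarity the two crossings share a site. Hence there are a site $x$ of the
path and a site $y\in\bigcup_gg\xi$ with $(y_1,y_2)=(x_1,x_2)$. By changing
$y_3,\dots,y_d$ by multiples of $s$, we may arrange that $y\in\La$ and
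$\|x-y\|_\infty<s$. Then $y\in\Xi$ and $x\in U$, as claimed.

We note one further property of $U$. Each $x\in U$ lies, together with some
site of $\Xi$, in an $s$-cube $Q_x\subseteq\La$, because the sides of $\La$
have more than $s$ sites. Any such cube is contained in $U$.

\smallskip\noindent\emph{Entrance points.}
Let $\mathcal R$ be the set of sites joined to $T$ by occupied paths in
$\La\sm U$. Call a site of $U$ an {\dof entrance} if it lies in $T$ or is
joined by an occupied bond to a site of $\mathcal R$, and let $\mathcal N$
be the set of entrances. Let $\mathcal F$ be the $\sigma$-field generated
by $\mathcal R$ and the states of the bonds of $\La$ that have an endpoint
in $\mathcal R$. We call all other bonds of $\Z^d$ {\dof fresh}. The set
$\mathcal N$ is $\mathcal F$-measurable and, given $\mathcal F$, the fresh
bonds are occupied independently with probability $\pc$.

Choose, in an $\mathcal F$-measurable way, at least $|\mathcal N|/(4s)^d$
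entrances at mutual distances at least $2s$. Their cubes $Q_x$ are disjoint
and consist of fresh bonds. Every entrance is joined to $T$ in $\La$, so
$S$ fails if any chosen entrance $x$ is joined to $\Xi$ in $Q_x$. By
Lemma~\ref{cube} and independence,
\begin{equation}\label{catch}
 \P(S\mid\mathcal F)\le e^{-|\mathcal N|/\nu},\qquad
 \text{where } \nu:=(4s)^de^{CJ^2}.
\end{equation}
Now fix $a$ so small that $\nu\le h^{\alpha/2}$ for all large $h$. By
Theorem~\ref{fengA}, we then have
\begin{equation}\label{small}
 \nu\rho(h)\le\tfrac12
\end{equation}
for large $n$. By \eqref{shield} and \eqref{catch},
\begin{equation}\label{few}
 \P\bigl(|\mathcal N|\le\nu(M+1)\bigr)\ge\P(S)-e^{-M-1}\ge e^{-M-1}.
\end{equation}

\smallskip\noindent\emph{Blocking the entrances.}
Suppose that $X_h$ occurs, and follow an occupied crossing from its end in
$T$. Its first site lies in $\mathcal R\cup\mathcal N$ and its last site
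does not. Let $y$ be the last of its sites that lies in
$\mathcal R\cup\mathcal N$. By \eqref{sep}, no site of $\mathcal R$ has
first coordinate $-h$. Thus, if $y$ were in $\mathcal R$, the next site of
the crossing would lie in $\La$, and hence in $\mathcal R\cup\mathcal N$.
Therefore $y$ is an entrance. The part of the crossing from $y$ onwards
avoids $\mathcal R$, so it uses fresh bonds only, and it reaches distance
at least $h$ from $y$.

Given $\mathcal F$, each entrance has probability at most $\rho(h)$ of
being joined to distance $h$ by fresh occupied bonds. Hence, by the
Harris--FKG inequality and \eqref{small},
\[
 1-\P(X_h\mid\mathcal F)\ge(1-\rho(h))^{|\mathcal N|}
 \ge e^{-2\rho(h)|\mathcal N|}\ge e^{-|\mathcal N|/\nu}.
\]
Combining this with \eqref{few}, we obtain $1-\P(X_h)\ge e^{-2(M+1)}$.
Since $s\ge2^J$ and $d\ge3$, we have
$M+1\le Ch^{d-2}e^{-c\sqrt{\log h}}$.
\end{proof}

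\begin{proof}[Proof of Theorem \ref{block}]
Since $\pc<1$, we have $\P(N_r=0)>0$ for every $r$, so we may assume that
$r$ is large. Apply Proposition~\ref{wall} with $n=\lfloor r/156\rfloor$,
so that $cr\le h\le r/12$.

An occupied path from $B_{3h}$ to $\partial B_{6h}$, stopped on first
reaching $\partial B_{6h}$, realizes one of $2d$ images of $X_h$ under
lattice symmetries. A cluster of diameter at least $r$ that meets a
translate $B_{3h}+z$ contains a path from this box to $\partial B_{6h}+z$.
Since $B_r$ is covered by a bounded number of translates of $B_{3h}$, the
event $\{N_r=0\}$ contains the intersection of a bounded number of
decreasing events, each with probability $1-\P(X_h)$. The claim follows by
the Harris--FKG inequality.
\end{proof}

Two topological lemmas are needed to pass from Theorem~\ref{block} to
Theorem~\ref{main}. If a cycle $\sigma$ is disjoint from $[\g]$, their
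{\dof linking number} $\lk(\sigma,\g)$ is the intersection number of
$\sigma$ with any chain whose boundary is $\g$. It is unchanged when $\g$
is replaced by a homologous cycle in $\R^d\sm\sigma$, and it is zero if the
convex hull of $\sigma$ does not meet $[\g]$. The next lemma is standard
(compare \cite{accfr,ds}).

\begin{lemma}\label{link}
Suppose that all clusters are finite. A loop $\g$ is spanned if and only if
$\lk(\sigma,\g)=0$ for every occupied cycle $\sigma$.
\end{lemma}

\begin{proof}
Regard a finite chain of plaquettes as a finitely supported antisymmetric
function on directed bonds. Its intersection number with a cycle is then
the sum of this function along the cycle. If $\g$ is the boundary of a
chain that vanishes on occupied bonds, all the linking numbers are zero.

For the converse, take any finite chain $u$ with boundary $\g$. Its sum
along every occupied cycle is zero, so on each cluster there is an
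integer-valued function $\varphi$ with $u(x,y)=\varphi(x)-\varphi(y)$ for
every occupied bond from $x$ to $y$. Take $\varphi=0$ on the clusters where
$u$ vanishes. Only finitely many clusters remain, so $\varphi$ has finite
support. Subtracting the boundary of $\sum_x\varphi(x)Q(x)$ from $u$, we
obtain a finite chain with boundary $\g$ that vanishes on occupied bonds.
\end{proof}

A {\dof grid of mesh} $m$ is a translate of the cubical complex with vertex
set $m\Z^d$. Loops and their perimeters are defined in any grid as before,
the perimeter being a number of cells of that grid.

\begin{lemma}\label{coarse}
Let $\g$ be a loop of a grid of mesh $m$. There is a loop $\g'$ (possibly
zero) of some grid of mesh $2m$ such that $|\g'|\le2^{-(d-2)}|\g|$, and
such that $\g$ and $\g'$ are homologous in the set of points within
distance $m$ of $[\g]$.
\end{lemma}

\begin{proof}
By scaling, we may assume that the grid has vertex set $\Z^d$. Define
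$\psi:\R\to\R$ by $\psi(t)=0$ on $[0,1]$, $\psi(t)=2(t-1)$ on $[1,2]$, and
$\psi(t+2)=\psi(t)+2$. For $v\in\{0,1\}^d$, let $f_v:\R^d\to\R^d$ have
$i$th coordinate $v_i+\psi(x_i-v_i)$. This map sends each cell onto a cell
of the grid with vertex set $v+2\Z^d$, and it moves no point by more than
$1$. A given $(d-2)$-cell keeps its dimension for exactly a proportion
$2^{-(d-2)}$ of the vectors $v$. Hence, for some $v$, the image $\g'$ of
$\g$ under $f_v$ has $|\g'|\le2^{-(d-2)}|\g|$. The straight-line homotopy
from the identity to $f_v$ provides the homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the upper bound. On $V_\g$, each cell of $\g$ lies in some
unoccupied plaquette. A $(d-2)$-cell lies in exactly four plaquettes, and
shares a plaquette with at most $4(2d-3)$ other such cells. We may
therefore choose at least $|\g|/(8d)$ cells of $\g$ whose sets of
plaquettes are disjoint, and the bound follows by independence.

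Since $V_\g$ is decreasing, it suffices to prove the lower bound for
$p=\pc$. Starting from $\g^0=\g$, apply Lemma~\ref{coarse} repeatedly to
obtain loops $\g^j$ of grids of mesh $2^j$, with
\[
 |\g^j|\le2^{-j(d-2)}|\g|.
\]
In particular, $\g^j=0$ for large $j$. Let $F_j$ be the decreasing event
that no cluster of diameter at least $2^j$ has a site within distance
$2^{j+2}$ of $[\g^j]$. The sites in question are covered by at most
$C|\g^j|$ translates of $B_{2^j}$. By Theorem~\ref{block} and the
Harris--FKG inequality,
\[
 -\log\P\Bigl(\bigcap_{j\ge0}F_j\Bigr)
 \le C\sum_{j\ge0}|\g^j|\,2^{j(d-2)}e^{-c\sqrt j}
 \le C|\g|\sum_{j\ge0}e^{-c\sqrt j}\le C|\g|.
\]

Suppose that every $F_j$ occurs, and let $\sigma$ be an occupied cycle.
Choose $j$ so that its diameter lies in $[2^j,2^{j+1})$. For each $i\le j$,
the event $F_i$ ensures that the curve $\sigma$ stays at distance more than
$2^{i+1}$ from $[\g^i]$. It therefore avoids the homology between $\g^i$
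and $\g^{i+1}$ for every $i<j$, whence $\lk(\sigma,\g)=\lk(\sigma,\g^j)$.
The convex hull of $\sigma$ has diameter less than $2^{j+1}$, so it does
not meet $[\g^j]$, and this linking number is zero. All clusters are almost
surely finite, so Lemma~\ref{link} gives $\P(V_\g)\ge\P(\bigcap_jF_j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
The case $p\le\pc$ is contained in Theorem~\ref{main}. The case $p>\pc$ is
the area law of \cite{accfr,gm} for $d=3$, and of \cite{ds} in general.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
List the sites of $B_r$ as $z_1,z_2,\dots$. Let $H_i$ be the event that the
clusters of $z_1,\dots,z_{i-1}$ all have diameter less than $r$. Let $I_i$
be the event that the cluster of $z_i$ has diameter at least $r$ and
contains none of $z_1,\dots,z_{i-1}$. Then $\E_{\pc}N_r=\sum_i\P(I_i)$.
Given the cluster of $z_i$, the other clusters are those of percolation on
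its complement, so $\P(H_i\cap I_i)\ge\P(H_i)\P(I_i)$. Consequently
$\P(H_{i+1})\le\P(H_i)(1-\P(I_i))$, and iteration yields
$\P(N_r=0)\le\exp(-\E_{\pc}N_r)$. Now use Theorem~\ref{block}.
\end{proof}

\section{The perimeter coefficient}\label{sec:coef}

For the loops $\g_L$, the bounds of Theorem~\ref{main} may be sharpened to
an asymptotic formula. Let
\[
 \lambda_L(p):=-\frac1{|\g_L|}\log\P_p(V_{\g_L}).
\]

\begin{thm}\label{coef}
Let $d\ge3$. There is a continuous function
$\lambda:[0,\pc]\to[0,\infty)$, strictly positive on $(0,\pc]$, such that
\[
 |\lambda_L(p)-\lambda(p)|\le Ce^{-c\sqrt{\log L}},
 \qquad L\ge1,\quad0\le p\le\pc.
\]
\end{thm}

Thus the cost per unit perimeter neither diverges nor jumps as
$p\uparrow\pc$. Before giving the proof, we mention two problems that our
argument does not reach.

\begin{question}
For $d=3$, does the probability that $\g_L$ bounds a disc have a single
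transition from an area law to a perimeter law? If so, which law holds at
the transition?
\end{question}

\begin{question}
Does an analogue of Corollary~\ref{dich} hold for percolation of
$k$-dimensional faces when $2\le k\le d-2$?
\end{question}

In both cases the obstruction to a spanning surface is no longer described
by ordinary connectivity, and we have no substitute for
Theorem~\ref{fengB}.

\begin{proof}[Proof of Theorem \ref{coef}]
All estimates below are uniform in $p\le\pc$. For even $m$, let
\[
 K_m:=[1-\tfrac m2,\tfrac m2]^2\times[1,m]^{d-2}\subset\Z^d.
\]
Let $W_m$ be the decreasing event that every occupied cycle in $K_m$ has
winding number zero about the plane $x_1=x_2=\frac12$, and set
\[
 w_m(p):=-m^{-(d-2)}\log\P_p(W_m).
\]
This is a continuous function on $[0,\pc]$, since $W_m$ depends on finitely
many bonds and has positive probability.

Let $L\ge6m$. Along the face of $\g_L$ that lies in the plane
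$x_1=x_2=\frac12$, place the boxes
\[
 K_m+m(0,0,k_3,\dots,k_d),\qquad1\le k_3,\dots,k_d\le\lfloor L/m\rfloor-2.
\]
Place their images along the other faces, using the symmetries of
$\Sigma_L$. We call the resulting boxes {\dof blocks}. They are disjoint,
and their number $b$ satisfies
\[
 (1-3m/L)^{d-2}|\g_L|\le bm^{d-2}\le|\g_L|.
\]
Within a block, $\Sigma_L$ coincides with a half-hyperplane. The linking
number of $\g_L$ with a cycle in the block is therefore, up to sign, the
winding number of the cycle about the plane of the corresponding face. By
Lemma~\ref{link}, the event $V_{\g_L}$ almost surely implies $b$
independent copies of $W_m$. Hence
\begin{equation}\label{lower}
 \lambda_L(p)\ge(1-3m/L)^{d-2}w_m(p).
\end{equation}
Taking $L=6m$ and using Theorem~\ref{main}, we find that $w_m(p)\le C$.

For the reverse inequality, let $n\le m/8$ be a power of $2$. Let $Z$ be
the set of sites $x$ within distance $n$ of $[\g_L]$ for which $B_n+x$ is
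not contained in a single block. Such a site is within distance $Cn$ of an
interface between two blocks, or within distance $Cm$ of the boundary of a
face of $\g_L$. Therefore
\[
 |Z|\le Cn^2\bigl(L^{d-2}n/m+L^{d-3}m\bigr).
\]
Consider the following three decreasing events.
\begin{itemize}
\item[(a)] The copy of $W_m$ occurs in every block.
\item[(b)] All bonds with an endpoint in $Z$ are unoccupied.
\item[(c)] For every $j$ with $n\le2^j\le L$, no cluster of diameter at
least $2^j$ has a site within distance $2^{j+1}$ of $[\g_L]$.
\end{itemize}

We claim that together they exclude every occupied cycle $\sigma$ that
links $\g_L$. Let $\Delta$ be the diameter of such a cycle. Its convex hull
meets $[\g_L]$, so each of its sites is within distance $\Delta$ of
$[\g_L]$. If $\Delta<n$, then $\sigma$ lies in a block by (b), contrary to
(a). If $2^j\le\Delta<2^{j+1}$ for some $j$ with $n\le2^j\le L$, then (c)
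is contradicted. In the remaining case $\Delta>L$. Since $\sigma$ crosses
$\Sigma_L$, it has a site within distance $L$ of $[\g_L]$, and this
contradicts (c) for the largest value of $j$.

The sites that appear in (c) for a given $j$ are covered by at most
$C(L/2^j)^{d-2}$ translates of $B_{2^j}$. By Theorem~\ref{block} and the
Harris--FKG inequality, the event (c) has probability at least
\[
 \exp\Bigl(-CL^{d-2}\sum_{j:\,2^j\ge n}e^{-c\sqrt j}\Bigr)
 \ge\exp\bigl(-CL^{d-2}e^{-c\sqrt{\log n}}\bigr).
\]
The event (b) has probability at least $(1-\pc)^{2d|Z|}$. By
Lemma~\ref{link} and the Harris--FKG inequality once more,
\begin{equation}\label{upper}
 \lambda_L(p)\le w_m(p)+C\Bigl(\frac{n^3}m+\frac{n^2m}L
 +e^{-c\sqrt{\log n}}\Bigr).
\end{equation}

For large even $m$, choose $n\in(\frac12m^{1/4},m^{1/4}]$. By \eqref{lower}
and \eqref{upper},
\begin{equation}\label{cauchy}
 |\lambda_L(p)-w_m(p)|\le Ce^{-c\sqrt{\log m}},\qquad L\ge m^2.
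\end{equation}
It follows that the sequence $(\lambda_L)$ is uniformly Cauchy on
$[0,\pc]$, and that its limit $\lambda$ satisfies
$|\lambda-w_m|\le Ce^{-c\sqrt{\log m}}$. Thus $\lambda$ is a uniform limit
of continuous functions. For large $L$, the stated rate follows from
\eqref{cauchy} with $m=2\lfloor\sqrt L/2\rfloor$, and for the remaining $L$
it follows from Theorem~\ref{main}. The upper bound of that theorem shows
that $\lambda(p)>0$ when $p>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} M. Aizenman and D. J. Barsky, \emph{Sharpness of the phase
transition in percolation models}, Comm. Math. Phys. \textbf{108} (1987),
489--526.

\bibitem{accfr} M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich, and
L. Russo, \emph{On a sharp transition from area law to perimeter law in a
system of random surfaces}, Comm. Math. Phys. \textbf{92} (1983), 19--69.

\bibitem{bgn} D. J. Barsky, G. R. Grimmett, and C. M. Newman,
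\emph{Percolation in half-spaces: equality of critical densities and
continuity of the percolation probability}, Probab. Theory Related Fields
\textbf{90} (1991), 111--148.

\bibitem{dt} H. Duminil-Copin and V. Tassion, \emph{A new proof of the
sharpness of the phase transition for Bernoulli percolation on $\Z^d$},
Enseign. Math. \textbf{62} (2016), 199--206.

\bibitem{ds} P. Duncan and B. Schweinhart, \emph{A sharp deconfinement
transition for Potts lattice gauge theory in codimension two}, Comm. Math.
Phys. \textbf{406} (2025).

\bibitem{dss} P. Duncan, B. Schweinhart, and D. Sivakoff, \emph{Disks,
surfaces, and entanglement percolation}, 2025, arXiv:2512.16015.

\bibitem{ff} H. Federer and W. H. Fleming, \emph{Normal and integral
currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{feng} Y. Feng, \emph{Polynomial decay of the one-arm probability
for critical percolation in dimensions three and higher}, 2026,
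arXiv:2612.24674.

\bibitem{fvdh} R. Fitzner and R. van der Hofstad, \emph{Mean-field behavior
for nearest-neighbor percolation in $d>10$}, Electron. J. Probab.
\textbf{22} (2017), no.~43.

\bibitem{grim} G. R. Grimmett, \emph{Percolation}, 2nd ed., Springer,
Berlin, 1999.

\bibitem{gh} G. R. Grimmett and A. E. Holroyd, \emph{Plaquettes, spheres,
and entanglement}, Electron. J. Probab. \textbf{15} (2010), 1415--1428.

\bibitem{gm} G. R. Grimmett and J. M. Marstrand, \emph{The supercritical
phase of percolation is well behaved}, Proc. Roy. Soc. London Ser. A
\textbf{430} (1990), 439--457.

\bibitem{knach} G. Kozma and A. Nachmias, \emph{Arm exponents in high
dimensional percolation}, J. Amer. Math. Soc. \textbf{24} (2011), 375--409.

\bibitem{knit} G. Kozma and S. Nitzan, \emph{A reduction of the
$\theta(p_c)=0$ problem to a conjectured inequality}, 2024,
arXiv:2401.12397.

\bibitem{men} M. V. Menshikov, \emph{Coincidence of critical points in
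percolation problems}, Soviet Math. Dokl. \textbf{33} (1986), 856--859.

\bibitem{qm} \emph{Quasi-multiplicativity and scaling relations in
three-dimensional critical percolation}, preprint, arXiv:2612.50439.

\bibitem{wy} W. Wu and S. Yang, \emph{A new proof for $\theta(p_c)=0$},
2026, arXiv:2612.32129.

\bibitem{zhang} Y. Zhang, \emph{Critical behavior for maximal flows on the
cubic lattice}, J. Statist. Phys. \textbf{98} (2000), 799--811.

\end{thebibliography}

\end{document}
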